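\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wb}{\overline}
\newcommand{\congto}{\xrightarrow{\ \sim\ }}
\newcommand{\Shd}{Sh^{\diamond}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
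\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[CCC for non-normal toric varieties]{Shard Sheaves and the Coherent-Constructible Correspondence for Non-Normal Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coherent-constructible correspondence describes the derived category of a normal toric variety of dimension $n$ by sheaves on the real torus $T^n$. It was proved by Kuwagaki, and by Zhou in the smooth projective case. We remove the normality hypothesis. For every toric variety, and for every torus-invariant closed subscheme of one, reduced or not, we identify the derived category with sheaves on a simplex bundle over $T^n$ whose singular support lies in an explicit polyhedral Lagrangian. The proof works over $\Z$ and over any field. For a normal variety the simplex can be taken to be a point, and we recover the known theorem. In general the extra dimensions cannot be avoided, and their number cannot be bounded in terms of $n$.
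\end{abstract}

\maketitle

\section{Introduction}

The closure of the image of a monomial map is a toric variety, but it need not be normal. The cusp and the Whitney umbrella are the first examples. Such a variety $X$ is glued from affine pieces $X_\sigma=\Spec k[Q_\sigma]$, one for each cone $\sigma$ of a fan $\Sigma$, where $Q_\sigma$ is a submonoid of the character lattice $M\simeq\Z^n$. The fan alone determines only the normalization, for which $Q_\sigma=\sigma^\vee\cap M$.

For normal toric varieties, the \emph{coherent-constructible correspondence} (CCC) of Bondal \cite{Bo} and Fang--Liu--Treumann--Zaslow \cite{FLTZ,Tr} describes the bounded dg derived category $Coh(X)$ by sheaves on $T^n=M_\R/M$. Let $\wb\Lambda_\Sigma\subset T^*T^n$ be the image of
\[ \Lambda_\Sigma=\bigcup_{\sigma\in\Sigma}(\sigma^\perp+M)\times\sigma\subset T^*M_\R .\]
We write $\Shd(Z,\Lambda)$ for the category of all complexes of sheaves on $Z$ with singular support in $\Lambda$. Its compact objects form $Sh^w(Z,\Lambda)$, and its objects with perfect stalks form $Sh^c(Z,\Lambda)$.

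\begin{maintheo}[\cite{Ku}; \cite{Zh} for $X$ smooth and projective]\label{t:known}
Let $X$ be a normal toric variety over $\C$. Then $Coh(X)\simeq Sh^w(T^n,\wb\Lambda_\Sigma)$. If $X$ is proper, then $Perf(X)\simeq Sh^c(T^n,\wb\Lambda_\Sigma)$.
\end{maintheo}

Kuwagaki also treats a class of toric stacks. Later work gives a proof for smooth toric stacks through the Cox construction \cite{Sh}, a lift of the smooth projective case to the sphere spectrum \cite{BH}, and versions for toric fibrations \cite{HS}, Novikov toric schemes \cite{KZ} and the Cox category \cite{HHH}. In all of these the monoids are saturated. Mirrors are also known for some reducible schemes, such as toric boundary divisors \cite{GS} and nodal curves \cite{LP}. We know of no published CCC for non-normal toric varieties.

In this paper we give one. Since $\Lambda_\Sigma$ depends only on the fan, a new Lagrangian is needed. Fix a sublattice $L\subset M$ of finite index. Let $\Delta$ be the simplex with vertex set $M/L$, let $B=M_\R\times\Delta$, and let $V$ be the affine span of $B$. The lattice $M$ acts on both factors, and $B/M$ is a simplex bundle over $T^n$. We place $m\in M$ at the point $(m,[m])\in B$. Let $\gamma_\sigma$ be the convex cone generated by the vectors from $m$ to $m+q$, for all $m\in M$ and $q\in Q_\sigma$. We define the \emph{shards} and the Lagrangian by
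\[ S(\sigma,m)=(m+\gamma_\sigma)\cap B,\qquad \Lambda_X=\bigcup_{\sigma\in\Sigma,\ m\in M}SS(k_{S(\sigma,m)})\subset T^*V .\]
We call $L$ \emph{admissible} if, for all $\sigma$ and $m$, the only elements of $M$ lying in $S(\sigma,m)$ are those of $m+Q_\sigma$. An overline denotes passage from $V$ to a quotient. Throughout, $k$ is a commutative noetherian ring of finite global dimension, for instance $\Z$ or a field.

\begin{maintheo}\label{t:main}
Let $X$ be a toric variety over $k$, not necessarily normal or proper. Then $L=dM$ is admissible for all sufficiently divisible $d$. For every admissible $L$ there are quasi-equivalences
\[ \wb\kappa: IndCoh(X)\congto\Shd(V/M,\wb\Lambda_X),\qquad Coh(X)\congto Sh^w(V/M,\wb\Lambda_X). \]
Moreover, the following hold.
\begin{enumerate}
\item The stalk of $\wb\kappa(\cE)$ at the image of $x\in B$ is $\hom(A_x,\cE)$. Here $A_x$ is the coherent torsion-free sheaf of rank one whose sections over $X_\sigma$ are spanned by the characters $z^{-m}$ with $x\in S(\sigma,m)$.
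\item If $X$ is proper over a field, with dualizing complex $\omega_X$, then $\wb\kappa(\omega_X\otimes-)$ is a quasi-equivalence $Perf(X)\to Sh^c(V/M,\wb\Lambda_X)$. It sends equivariant line bundles to twisted polytope sheaves.
\item For any subgroup $M'\subset M$, with $H=\Spec k[M/M']$, there is likewise a quasi-equivalence $Coh([X/H])\simeq Sh^w(V/M',\wb\Lambda_X)$.
\end{enumerate}
\end{maintheo}

If $X$ is normal, then $L=M$ is admissible, $S(\sigma,m)=m+\sigma^\vee$ and $\Lambda_X=\Lambda_\Sigma$. So Theorem \ref{t:main} contains Theorem \ref{t:known}, which is not used in the proof. The same method handles reducible and non-reduced schemes.

\begin{maintheo}\label{t:sub}
Let $Y\subset X$ be the closed subscheme defined by a nonzero sheaf of monomial ideals. With $V$ as in case (II) of Section \ref{s:toric} and $\Lambda_Y$ as in \eqref{e:LY}, there is a quasi-equivalence
\[ Coh(Y)\simeq Sh^w(V/M,\wb\Lambda_Y). \]
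If $Y$ is proper over a field, then $Perf(Y)\simeq Sh^c(V/M,\wb\Lambda_Y)$.
\end{maintheo}

One would like to have these results on $T^n$ itself. This is impossible, whatever Lagrangian one tries.

\begin{maintheo}\label{t:sharp}
Let $k$ be a field. For all $n,c\geq1$ there is a projective toric variety $X$ of dimension $n$ with the following property. Suppose that $Coh(X)\simeq Sh^w(Z,\Lambda)$, where $Z$ is a real analytic manifold and $\Lambda$ is a closed subanalytic conical Lagrangian with compact projection to $Z$. Then $\dim Z\geq c-1$.
\end{maintheo}

We do not claim that the dimension $n+[M:L]-1$ of our base is the least possible for a given $X$.

The key step is a statement about convex sets (Proposition \ref{p:probe}). If $SS(F)\subset\Lambda_X$, and two nested polyhedra meet the same shards, then $F$ has the same sections over both. We embed $B$ in a space $\R^I$ in which the shards become traces of orthants. Taking sections over the opposite orthants turns $F$ into a complex of graded modules over a polynomial ring, and the key step shows that certain Koszul complexes are acyclic on it. The same Koszul conditions describe $IndCoh(X)$.

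\begin{example}[The cusp]
Let $X=\Spec k[z^2,z^3]$ and $L=2\Z$. Then $B=\R\times[0,1]$, with coordinates $(x,w)$, and $B/M$ is a M\"obius band. For the ray $\sigma$, the shard $S(\sigma,m)$ is $\{x\geq m+3w\}$ if $m$ is even, and $\{x\geq m+3(1-w)\}$ if $m$ is odd. It contains the points $m,m+2,m+3,\dots$ but not $m+1$, so $L$ is admissible. The edges of the shards cut the strip into triangles along the boundary and rhombi along the middle. Up to isomorphism, the stalks are corepresented by $k[z^2,z^3]$ on the triangles and by $k[z]$ on the rhombi.
\end{example}

\begin{remark}
Several ideas come from earlier work. Shards for normal varieties are from \cite{FLTZ}. Corepresenting stalks by non-characteristic deformation is the method of Zhou \cite{Zh}, who credits the suggestion to Treumann. The passage through $\R^I$ is modelled on the Cox construction and on its use by Shende \cite{Sh}, and the stratification by integer parts is Bondal's \cite{Bo}. For smooth $X$ and $L=M$, the sheaves $A_x$ are the Bondal--Thomsen line bundles; they agree with Zhou's probes up to the twist by $\omega_X$. The matrix algebra used for Theorem \ref{t:sub} is in the spirit of the Auslander orders of \cite{BD,KL}. Theorem \ref{t:sharp} compares the upper bound on Rouquier dimension used in \cite{BC,FH,HHL} with the lower bound of \cite{BIKO}.
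\end{remark}

Section \ref{s:sheaves} proves the statement about convex sets. Section \ref{s:toric} constructs admissible sublattices and describes coherent sheaves by graded modules. Section \ref{s:proof} proves Theorem \ref{t:main}, and Section \ref{s:rest} proves Theorems \ref{t:sub} and \ref{t:sharp}.

\section{Constructible Sheaves}\label{s:sheaves}

\subsection{Singular Support}
A sheaf means a possibly unbounded complex of sheaves of $k$-modules. All functors on sheaves are derived, and $\hom$ is the morphism complex. For a locally closed set $S$ and a complex of $k$-modules $W$, we write $W_S$ for the constant sheaf on $S$ extended by zero. We put $\Gamma(S,F)=\Gamma(S,F|_S)$.

We refer to \cite{KS} for the singular support, and to \cite{RS} and \cite[\S4]{GPS} for unbounded complexes. If $h$ is a $C^1$ function and $(x,dh(x))\notin SS(F)$, then $\Gamma_{\{h\geq h(x)\}}(F)_x=0$. The category $\Shd(Z,\Lambda)$ is closed under limits and colimits. If $S$ is a closed convex subset of an affine space, then
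\begin{equation}\label{e:SS}
SS(W_S)\subset SS(k_S)=\{(x,\xi): x\in S,\ \la y-x,\xi\ra\geq0\text{ for all }y\in S\}.
\end{equation}

\subsection{Non-characteristic Deformation of Convex Sets}
We use the following special case of the non-characteristic deformation lemma.

\begin{proposition}[{\cite[Proposition 2.7.2]{KS}, \cite{RS}}]\label{p:nc}
Let $U_t$, $0\leq t\leq1$, be bounded open subsets of a Euclidean space with $C^1$ boundary. Assume that $U_t=\bigcup_{s<t}U_s$ for $t>0$ and $\wb U_s=\bigcap_{t>s}U_t$ for $s<1$. If no nonzero outward conormal covector of any $\partial U_t$ lies in $SS(F)$, then $\Gamma(U_1,F)\congto\Gamma(U_0,F)$.
\end{proposition}

A \emph{polyhedron} is a finite intersection of half-spaces, each of which may be open or closed. A family $\cS$ of closed polyhedra is \emph{tame} if there are finitely many affine functions $y_i$ such that every member is defined by inequalities $y_i\geq c$ with $c\in\Z$. A tame family has only finitely many traces on any bounded set. Hence $\Lambda(\cS)=\bigcup_{S\in\cS}SS(k_S)$ is a closed polyhedral conical Lagrangian.

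\begin{proposition}\label{p:probe}
Let $\cS$ be tame and $SS(F)\subset\Lambda(\cS)$. Let $K'\subset K$ be polyhedra that meet the same members of $\cS$. Then $\Gamma(K,F)\congto\Gamma(K',F)$.
\end{proposition}

\begin{proof}
If $K'$ is empty, then $K$ misses the support of $F$. So assume that $K'$ is nonempty. We first prove the statement for two other classes of convex sets.

\emph{Step 1: compact convex sets.} Take $\epsilon>0$ so small that every member meeting the closed $\epsilon$-neighborhood of $K$ meets $K$, and take $0<\epsilon'<\epsilon$. Let $U_t$ be the open neighborhood of radius $(1-t)\epsilon'+t\epsilon$ of the convex set $(1-t)K'+tK$. These are convex sets containing $K'$, and they form a family as in Proposition \ref{p:nc}. Suppose that a nonzero outward conormal at $x\in\partial U_t$ lies in $SS(k_S)$, with $S\in\cS$. By \eqref{e:SS}, $S$ contains $x$ and misses $U_t$. Then $S$ meets $K$ but not $K'$, a contradiction. Thus $\Gamma(U_1,F)\simeq\Gamma(U_0,F)$. Now let $\epsilon'\to0$ and then $\epsilon\to0$.

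\emph{Step 2: bounded locally closed convex sets.} There are finitely many traces on $K$. So some polytope $K_0\subset K'$ meets every member that meets $K$. Exhaust $K$ by compact convex sets $K_0\subset K_1\subset\cdots$, each a neighborhood in $K$ of the previous one. By Step 1, $\Gamma(K,F)=\lim_j\Gamma(K_j,F)\simeq\Gamma(K_0,F)$. The same holds for $K'$.

\emph{Step 3: polyhedra.} We may impose the inequalities defining $K'$ one at a time. So assume that $K'$ is $K\cap\{\ell<0\}$ or $K\cap\{\ell\leq0\}$ for an affine function $\ell$. Hoffman's bound \cite{Ho} says that the distance from a point to the solution set of a feasible system of weak linear inequalities is at most a constant times the largest violation. The constant depends only on the linear parts of the system. By tameness there is therefore $\lambda>0$ with the following property: for $S\in\cS$ and $x\in S\cap K$ with $\ell(x)\geq0$, there is $x'\in S\cap\wb K$ with $\ell(x')\leq0$ and $|x-x'|\leq\lambda\ell(x)$. Moving $x'$ towards $x$, we may assume $\ell(x')=0$.

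Consider the bounded open convex sets
\[ \Omega_t=\{x:\ell(x)>-1,\ |x|+\lambda\ell(x)<t\}. \]
If $x\in\Omega_t$, then $x'\in\Omega_t$. Join $x'$ to a point of $S\cap K'$. The points of this segment near $x'$, other than possibly $x'$ itself, lie in $S\cap K'\cap\Omega_t$. Hence $K\cap\Omega_t$ and $K'\cap\Omega_t$ meet the same members.

Let $j:K'\to K$ be the inclusion, and let $G$ be the fiber of $F|_K\to j_*(F|_{K'})$. By Step 2, $\Gamma(K\cap\Omega_t,G)=0$. The sheaf $G$ is supported in $\{\ell\geq0\}\subset\bigcup_t\Omega_t$. So $\Gamma(K,G)=\lim_t\Gamma(K\cap\Omega_t,G)=0$.
\end{proof}

\subsection{Resolution of a Point}
The next fact is known from \cite{FLTZ}. In the language of \cite{Zh}, it computes the twisted polytope sheaf of the zero divisor.

\begin{lemma}\label{l:unit}
For a complete fan $\Sigma^+$ in the dual of $M_\R$, the restriction maps give an isomorphism $\hocolim_{\sigma\in\Sigma^+}k_{\sigma^\vee}\congto k_{\{0\}}$.
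\end{lemma}

\begin{proof}
The stalk of the left side at $v$ is the homology of the pair of posets $(\Sigma^+,\Sigma^+_v)$, where $\Sigma^+_v$ consists of the cones on which $v$ takes a negative value. The poset $\Sigma^+$ has a least element, and $\Sigma_0^+$ is empty. For $v\neq0$, the poset $\Sigma^+_v$ is the face poset of a polyhedral decomposition of the affine hyperplane $\{v=-1\}$, so it is contractible.
\end{proof}

\section{Toric Geometry}\label{s:toric}

\subsection{Fan Data}
Let $N$ be the lattice dual to $M$, and let $\Sigma$ be a finite fan in $N_\R$. A \emph{toric variety} $X$ is given by finitely generated monoids $Q_\sigma\subset M$, for $\sigma\in\Sigma$. Each $Q_\sigma$ generates $M$ as a group and $\sigma^\vee$ as a cone, and $Q_\tau=Q_\sigma-\N u$ whenever $u\in Q_\sigma$ and $\tau=\sigma\cap u^\perp$. Over an algebraically closed field, this gives exactly the separated equivariant torus embeddings that are covered by invariant affine open sets \cite{GT}. A nonzero sheaf of monomial ideals $\fa$ is given by nonempty ideals $\fa_\sigma\subset Q_\sigma$ with $\fa_\tau=\fa_\sigma+Q_\tau$.

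To treat Theorems \ref{t:main} and \ref{t:sub} together, we use an $M$-set $\Pi$ with invariant preorders $\leq_\sigma$, of one of two kinds.
\begin{enumerate}
\item[(I)] $\Pi=M$, and $m\leq_\sigma m'$ means $m'-m\in Q_\sigma$.
\item[(II)] $\Pi$ consists of two copies of $M$, with elements written $m^0$ and $m^1$. The relation $m^e\leq_\sigma (m')^{e'}$ means $m'-m\in\fa_\sigma$ if $(e,e')=(1,0)$, and $m'-m\in Q_\sigma$ otherwise.
\end{enumerate}
In both cases, for $u$ and $\tau$ as above,
\begin{equation}\label{e:loc}
p\leq_\tau p'\iff p-ju\leq_\sigma p'\text{ for some }j\geq0 .
\end{equation}

Fix a subgroup $M'\subset M$ and put $H=\Spec k[M/M']$. The non-equivariant case is $M'=M$. Let $qcoh(\Pi)$ be the abelian category of $H$-equivariant quasi-coherent modules over $\cO_X$ in case (I), and over the algebra $\left(\begin{smallmatrix}\cO_X&\cO_X\\ \fa&\cO_X\end{smallmatrix}\right)$ in case (II). Let $coh(\Pi)$ be its subcategory of coherent objects, and $Coh(\Pi)=D^b(coh(\Pi))$.

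An object of $qcoh(\Pi)$ is the same as a family of $M'$-equivariant functors $\cE_\sigma$ from $(\Pi,\leq_\sigma)^{op}$ to $k$-modules, with compatible isomorphisms $\cE_\tau(p)\simeq\colim_j\cE_\sigma(p-ju)$. In case (I), $\cE_\sigma(m)$ is the part of $\Gamma(X_\sigma,\cE)$ of degree $-m\in M/M'$.

\subsection{Shards and Admissible Sublattices}
Let $L\subset M$ have finite index. Let $\Delta$ be the simplex with vertex set $\Pi/L$, and let $V$ be the affine span of $B=M_\R\times\Delta$. We regard an element $p\in\Pi$ lying over $m\in M$ as the point $(m,[p])\in B$. The lattice $M$ acts on $V$ by translating $M_\R$ and permuting the vertices of $\Delta$. This action is free and properly discontinuous. The group $M_\R$ also acts, by translating the first factor only. The two actions agree on $L$.

\begin{definition}[Shards]
Let $\gamma_\sigma$ be the convex cone generated by the vectors $p'-p$ with $p\leq_\sigma p'$. Put
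\[ S(\sigma,p)=(p+\gamma_\sigma)\cap B,\qquad \Lambda_\Pi=\bigcup_{\sigma\in\Sigma,\ p\in\Pi}SS(k_{S(\sigma,p)}). \]
The sublattice $L$ is \emph{admissible} if $p'\in S(\sigma,p)$ implies $p\leq_\sigma p'$, for all $\sigma\in\Sigma$ and $p,p'\in\Pi$. In case (I) we write $\Lambda_X=\Lambda_\Pi$. In case (II) we have $S(\sigma,m^1)\subset S(\sigma,m^0)$, and for admissible $L$ we put
\begin{equation}\label{e:LY}
D(\sigma,m)=S(\sigma,m^0)\setminus S(\sigma,m^1),\qquad \Lambda_Y=\bigcup_{\sigma\in\Sigma,\ m\in M}SS(k_{D(\sigma,m)})\subset\Lambda_\Pi .
\end{equation}
\end{definition}

Restriction identifies affine functions on $V$ with the functions $f:\Pi\to\R$ for which there is $\xi\in N_\R$ with
\[ f(p+l)=f(p)+\la l,\xi\ra\qquad(p\in\Pi,\ l\in L). \]
We call $\xi$ the \emph{slope} of $f$. We call $f$ \emph{$\sigma$-monotone} if $p\leq_\sigma p'$ implies $f(p)\leq f(p')$. The preorder $\leq_\sigma$ is generated by finitely many $L$-orbits of relations. So $\gamma_\sigma$ is a rational polyhedral cone, and by duality
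\[ S(\sigma,p)=\{x\in B: f(x)\geq f(p)\text{ for all $\sigma$-monotone }f\}. \]

\begin{lemma}\label{l:mono}
Let $\tau$ be a face of $\sigma\in\Sigma$, possibly $\sigma$ itself. An affine function is $\tau$-monotone if and only if it is $\sigma$-monotone and its slope lies in $\tau$.
\end{lemma}

\begin{proof}
The relation $\leq_\sigma$ implies $\leq_\tau$, and $Q_\tau\cap L$ generates the cone $\tau^\vee$. This proves one direction. For the other, use \eqref{e:loc} with $u\in L$, and note that $f(p-ju)=f(p)$.
\end{proof}

\begin{proposition}\label{p:adm}
The sublattice $dM$ is admissible for all sufficiently divisible $d$.
\end{proposition}

\begin{proof}
It suffices to treat one cone $\sigma$. Let $v_\rho$ be its primitive ray generators. Choose $d_0$ such that $Q_0=\sigma^\vee\cap d_0M$ is contained in $Q_\sigma$. The ring $\Z[\sigma^\vee\cap M]$ is finite over the noetherian ring $\Z[Q_0]$. Hence each of $Q_\sigma$ and $\fa_\sigma$ is a finite union of translates $q_j+Q_0$, with $q_j\in\sigma^\vee$. Let $d$ be a positive multiple of $d_0$ with $d\geq\la q_j,v_\rho\ra$ for all $j$ and $\rho$. Put $L=dM$.

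Suppose that $p\not\leq_\sigma p'$. This says $h\notin Q'$, where $h$ is the difference of the underlying elements of $M$, and $Q'$ is $Q_\sigma$ or $\fa_\sigma$. Put
\[ R=\{\rho:\la h,v_\rho\ra<d\},\qquad \xi=\sum_{\rho\in R}v_\rho . \]
We claim that $\la l,\xi\ra<0$ for every $l\in L$ with $p+l\leq_\sigma p'$. For such an $l$, the element $h-l$ lies in one of the translates $q_j+Q_0\subset Q'$. For $\rho\in R$ we get $\la l,v_\rho\ra\leq\la h,v_\rho\ra<d$. The left side is a multiple of $d$, so $\la l,v_\rho\ra\leq0$. Suppose that all these numbers vanish. Then $\la h-q_j,v_\rho\ra\geq0$ for $\rho\in R$, and the same holds for $\rho\notin R$ by the choice of $d$. Also $h-q_j\in d_0M$. Thus $h\in q_j+Q_0\subset Q'$, a contradiction. This proves the claim.

Now define
\[ f(p'')=\max\{\la l,\xi\ra: l\in L,\ p+l\leq_\sigma p''\},\qquad p''\in\Pi . \]
The set is nonempty, because $Q_\sigma$ and $\fa_\sigma$ surject onto the finite group $M/L$. It is bounded above, because $\xi\in\sigma$. The function $f$ is $\sigma$-monotone with slope $\xi$, and $f(p)\geq0>f(p')$. So $p'\notin S(\sigma,p)$.
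\end{proof}

From now on $L$ is admissible.

\subsection{Coordinates}
Choose affine functions $g_1,\dots,g_s$ on $V$, integer-valued on $\Pi$, of two kinds. The \emph{main} functions are nonconstant, and each is monotone for some cone of $\Sigma$. We take enough of them that, for each $\sigma\in\Sigma$, the $\sigma$-monotone ones generate, together with the constants, the cone of all $\sigma$-monotone functions. The \emph{auxiliary} functions are a basis of $N$ and the barycentric coordinates of $\Delta$.

Consider the affine space of functions $y:\{1,\dots,s\}\times M\to\R$ such that
\[ y(j,m+l)=y(j,m)+\la l,\operatorname{slope}(g_j)\ra\qquad(l\in L). \]
The lattice $M$ acts on it by shifting the second argument, and $x\mapsto(g_j(m\cdot x))_{j,m}$ is an equivariant affine embedding of $V$. Coset representatives, including $0$, identify this space with $\R^I$, where $I=\{1,\dots,s\}\times M/L$. We thus have
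\[ \Pi\subset B\subset V\subset\R^I,\qquad\Pi\subset\Z^I, \]
and $M$ acts on $\R^I$ by coordinate permutations followed by integer translations. Let $\xi_i$ be the slope of the $i$-th coordinate. The action of $M_\R$ extends to $\R^I$ by $(y+u)_i=y_i+\la u,\xi_i\ra$.

Choose a complete fan $\Sigma^+$ containing $\Sigma$; one exists by \cite{Su}. For $\sigma\in\Sigma^+$, let $I_\sigma\subset I$ be the set of indices $i$ that come from main functions and have $\xi_i\in\sigma$. These sets are $M$-stable, and $I_\sigma\cap I_{\sigma'}=I_{\sigma\cap\sigma'}$. We write ``$y\leq y'$ on $I_\sigma$'' if $y_i\leq y_i'$ for all $i\in I_\sigma$. For $\sigma\in\Sigma$, Lemma \ref{l:mono} shows that the coordinates in $I_\sigma$ are exactly the $\sigma$-monotone main coordinates. Together with admissibility this gives
\begin{equation}\label{e:coord}
S(\sigma,p)=\{y\in B:p\leq y\text{ on }I_\sigma\},\qquad p\leq_\sigma p'\iff p\leq p'\text{ on }I_\sigma .
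\end{equation}
In particular the shards form a tame family.

Let $\sigma,\sigma'\in\Sigma^+$ and $\tau=\sigma\cap\sigma'$. By the separation lemma \cite[Lemma 1.2.13]{CLS}, there is $u\in L\cap\sigma^\vee\cap(-\sigma')^\vee$ with $\sigma\cap u^\perp=\sigma'\cap u^\perp=\tau$. If $\sigma\in\Sigma$, we scale $u$ so that it lies in $Q_\sigma$. We call $u$ a \emph{separating vector} for $(\sigma,\sigma')$. For $y\in\R^I$, as $t\to+\infty$,
\begin{equation}\label{e:sep}
(y-tu)_i\quad\begin{cases}\text{is constant}&\text{if }i\in I_\tau,\\ \text{decreases to }-\infty&\text{if }i\in I_\sigma\setminus I_\tau,\\ \text{increases to }+\infty&\text{if }i\in I_{\sigma'}\setminus I_\tau.\end{cases}
\end{equation}

\subsection{Coherent Sheaves and Graded Modules}
We identify functors $C$ from $(\Z^I,\leq)^{op}$ to $k$-modules with $\Z^I$-graded modules over $k[t]=k[t_i:i\in I]$, where $\deg t_i=-e_i$. For $J\subset I$ put $e_J=\sum_{i\in J}e_i$. Let $O_{a,J}$ be the module $k[t]/(t_i:i\in J)$ with its generator in degree $a$. For a complex $C$, the Koszul resolution shows that
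\[ \mu_{a,J}(C):=\hom(O_{a,J},C) \]
is the total fiber of the cube $J'\mapsto C(a-e_{J'})$, $J'\subset J$.

\begin{definition}
A pair $(a,J)$ is \emph{essential} if there are $\sigma\in\Sigma$ and $p\in\Pi$ such that $J\subset I_\sigma$, $p\leq a$ on $I_\sigma$, and $p_i=a_i$ for $i\in J$. Let $\cN$ be the full subcategory of the derived category of graded modules on which $\mu_{a,J}$ vanishes for all inessential pairs.
\end{definition}

The lattice $M$ acts on $\cN$. We write $\cN^{M'}$ for the category of $M'$-equivariant objects. For $a\in\Z^I$, let $A_a\in qcoh(\Pi)$ be the object whose sections over $X_\sigma$ have as a basis the $p\in\Pi$ with $p\leq a$ on $I_\sigma$. The basis element lying over $m$ is identified with $z^{-m}$. Each $v_\rho$ is $\sigma$-monotone, so $\la m,v_\rho\ra$ is bounded above on this basis. Hence $A_a$ is coherent.

\begin{proposition}\label{p:alg}
The functor $\cE\mapsto(a\mapsto\hom(A_a,\cE))$ is a quasi-equivalence from $IndCoh(\Pi)$ to $\cN^{M'}$.
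\end{proposition}

\begin{proof}
Let $\cM$ be the abelian category of $M'$-equivariant graded modules. It has projective generators $\wb O_a=\bigoplus_{m\in M'}O_{m\cdot a,\emptyset}$. An $(L\cap M')$-equivariant module is a $k[t]$-module graded by $\Z^I/(L\cap M')$, and as such $\wb O_a$ is free of finite rank. So $\cM$ is locally noetherian. Morphism complexes in $D(\cM)$ are the derived $M'$-invariants of the non-equivariant ones, so $\cM$ has finite global dimension. Therefore the compact objects of $D(\cM)$ form $D^b(\cM^{fg})$, where $\cM^{fg}$ consists of the finitely generated objects.

Define $\Phi:\cM\to qcoh(\Pi)$ by
\[ \Phi(C)_\sigma(p)=\colim\,\{C(a): a_i=p_i\text{ for all }i\in I_\sigma\}, \]
where the other coordinates of $a$ tend to $-\infty$. The gluing isomorphisms come from \eqref{e:sep}. The functor $\Phi$ is exact and preserves colimits, and $\Phi(\wb O_a)=A_a$. Its right adjoint is $\Phi_*(\cE)(a)=\Hom(A_a,\cE)$.

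We claim that $\Phi\Phi_*\cE\to\cE$ is an isomorphism. Both sides are left exact in $\cE$. Every $\cE$ is the kernel of a map between finite sums of direct images $j_*\cE'$ from affine pieces $j:X_\sigma\to X$. So we may take $\cE=j_*\cE'$. Then $\Phi_*(\cE)(a)$ depends only on the coordinates of $a$ in $I_\sigma$. If these agree with the coordinates of some $p\in\Pi$, then $(A_a)_\sigma$ is represented by $p$, by \eqref{e:coord}, and so $\Phi_*(\cE)(a)=\cE'(p)$. Let $\sigma'\in\Sigma$, and let $u$ be a separating vector for $(\sigma,\sigma')$. By \eqref{e:sep} and cofinality,
\[ (\Phi\Phi_*\cE)_{\sigma'}(p)=\colim_r\cE'(p-ru)=\cE_{\sigma'}(p). \]
This proves the claim.

Let $\cT\subset\cM^{fg}$ consist of the objects killed by $\Phi$. We apply three standard localization theorems. First, an exact functor with fully faithful right adjoint is a Serre quotient, and in the locally noetherian case it restricts to a Serre quotient on noetherian objects \cite[Chapter III]{Ga}. Thus $coh(\Pi)\simeq\cM^{fg}/\cT$. Second, $D^b(\cM^{fg}/\cT)$ is the Verdier quotient of $D^b(\cM^{fg})$ by the complexes with cohomology in $\cT$ \cite[Theorem 3.2]{Mi}. Third, the right adjoint of the quotient functor identifies the Ind-completion of this quotient with the right orthogonal $\cT^\perp\subset D(\cM)$ \cite[Theorem 2.1]{Ne}. This right adjoint is the functor in the statement.

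It remains to show that $\cT^\perp=\cN^{M'}$. By the definition of $\Phi$, the object $\bigoplus_{m\in M'}m\cdot O_{a,J}$ lies in $\cT$ exactly when $(a,J)$ is inessential. This gives $\cT^\perp\subset\cN^{M'}$.

Conversely, let $T\in\cT$ and $C\in\cN^{M'}$. It suffices to show that $\hom(T,C)=0$ after forgetting equivariance. The module $T$ is then a filtered union of finitely generated $\Z^I$-graded modules killed by $\Phi$. Each of these has a finite filtration by quotients of $k[t]$ by graded prime ideals, that is, by modules $O_{a,J}\otimes k/\mathfrak p$. Since $\Phi$ is exact, every pair $(a,J)$ that occurs is inessential. So $\hom(O_{a,J}\otimes k/\mathfrak p,C)=\hom_k(k/\mathfrak p,\mu_{a,J}(C))=0$, and the result follows.
\end{proof}

\subsection{Twisted Polytope Sheaves}
In case (I), let $\cL$ be an equivariant line bundle on $X$, generated over $X_\sigma$ by $z^{-\chi_\sigma}$. If $\tau$ is a face of $\sigma$, then $\chi_\sigma-\chi_\tau$ is a unit of $Q_\tau$. So $S(\sigma,\chi_\sigma)\subset S(\tau,\chi_\tau)$.

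\begin{definition}
For complete $\Sigma$, the \emph{twisted polytope sheaf} of $\cL$ on $V$ is
\[ P(\chi)=\hocolim_{\sigma\in\Sigma}k_{S(\sigma,\chi_\sigma)}. \]
Its direct image on $V/M$ is denoted $\wb P(\chi)$.
\end{definition}

For smooth projective $X$ and $L=M$, the cellular complex computing this colimit is the complex by which these sheaves are defined in \cite{Zh}.

\section{Proof of Main Theorem}\label{s:proof}

Give $\Z^I$ the topology whose open sets are the downward closed sets. Sheaves on this space are the same as complexes of graded modules. The map
\[ q:\R^I\to\Z^I,\qquad q(y)_i=\lfloor y_i\rfloor, \]
is continuous. We have $(q^*C)_y=C(q(y))$ and $(q_*F)(a)=\Gamma(U_a,F)$, where $U_a=\{y:y_i<a_i+1\text{ for all }i\in I\}$.

\begin{proposition}\label{p:top}
The functor $C\mapsto(q^*C)|_B$, followed by extension by zero to $V$, is a quasi-equivalence $\cN\to\Shd(V,\Lambda_\Pi)$.
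\end{proposition}

We work on $B$ and on $\R^I$ at the same time. Let $Z$ be one of these two sets. Define the \emph{shards of $Z$} to be the sets
\[ S_Z(\sigma,p)=\{y\in Z:p\leq y\text{ on }I_\sigma\},\qquad\sigma\in\Sigma,\ p\in\Pi. \]
They form a tame family $\cS_Z$ in the affine span of $Z$. Write $Sh_Z$ for the category of sheaves on this span with singular support in $\Lambda(\cS_Z)$. Thus $Sh_B=\Shd(V,\Lambda_\Pi)$.

\begin{lemma}\label{l:local}
If $C\in\cN$, then $(q^*C)|_Z$, extended by zero, belongs to $Sh_Z$.
\end{lemma}

\begin{proof}
Fix $y\in\R^I$. Let $J_0=\{i:y_i\in\Z\}$ and $c=q(y)-e_{J_0}$, so that $c_i<y_i$ for all $i$. Near $y$, the map $q$ takes values in the cube $\{c+e_J:J\subset J_0\}$. Restrict $C$ to this cube and write $\mu_J=\mu_{c+e_J,J}$.

For a complex $W$, let $W^J$ be the functor on the cube with constant value $W$ at the vertices above $c+e_J$, including $c+e_J$, and value zero elsewhere. Then $\mu_J(W^J)=W$, and $\mu_{J'}(W^J)=0$ for $J'\neq J$. If $J$ is minimal such that $W=C(c+e_J)$ is nonzero, then $\mu_J(C)=W$, and the natural map $C\to W^J$ is an isomorphism on $\mu_J$. Passing to its fiber kills $\mu_J$ and leaves the other $\mu_{J'}$ unchanged. By induction, $C$ is a finite extension of the functors $\mu_J(C)^J$ on the cube.

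Near $y$, the sheaf $q^*W^J$ is constant with value $W$ on the set $\{y':y'_i\geq y_i\text{ for }i\in J\}$, and zero outside it. If $\mu_J(C)\neq0$, then $(c+e_J,J)$ is essential. So there are $\sigma$ and $p$ with $J\subset I_\sigma$, with $p_i=y_i$ for $i\in J$, and with $p_i\leq c_i<y_i$ for $i\in I_\sigma\setminus J$. The set above then agrees with $S_{\R^I}(\sigma,p)$ near $y$. Hence $(q^*C)|_Z$ is locally a finite extension of sheaves $W_S$ with $S\in\cS_Z$. We conclude by \eqref{e:SS}.
\end{proof}

We now construct the inverse functor. For $\sigma\in\Sigma^+$, $a\in\Z^I$ and $F\in Sh_Z$, put
\[ U_{\sigma,a}=\{y:y_i<a_i+1\text{ for }i\in I_\sigma\},\qquad (\Psi_\sigma F)(a)=\Gamma(Z\cap U_{\sigma,a},F), \]
and let $\Psi_ZF=\hocolim_{\sigma\in\Sigma^+}\Psi_\sigma F$. Restriction from $U_{\sigma,a}$ to $U_a$ gives a map $\Psi_ZF\to q_*F$.

The following observation, immediate from \eqref{e:sep}, will be used three times.

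\smallskip
\noindent$(*)$ \emph{Suppose that $S=S_Z(\sigma',p)$ meets $U_{\sigma,a}$. Let $\tau=\sigma\cap\sigma'$, and let $u$ be a separating vector for $(\sigma,\sigma')$. Then $p\leq a$ on $I_\tau$. For $t\gg0$, the point $p-tu$ lies in $S\cap B$ and satisfies $p-tu\leq a$ on $I_\sigma$. If $x\in Z$ and $q(x)=a$, then also $x-tu\in S$ for $t\gg0$.}

\begin{lemma}\label{l:psi}
Let $F\in Sh_Z$.
\begin{enumerate}
\item The complex $\Psi_ZF$ belongs to $\cN$.
\item For $x\in Z$, the natural map $(\Psi_ZF)(q(x))\to F_x$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $\mu_{a,J}(\Psi_\sigma F)=0$ for each $\sigma\in\Sigma^+$ and each inessential pair $(a,J)$. If $J\not\subset I_\sigma$, then the cube is constant in one direction, and we are done. Assume $J\subset I_\sigma$. For $J'\subset J$, consider the polyhedron
\[ K_{J'}=\{y\in Z:y\leq a\text{ on }I_\sigma,\ y_i<a_i\text{ for }i\in J'\}\subset Z\cap U_{\sigma,a-e_{J'}}. \]
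By $(*)$, applied to $a-e_{J'}$, these two polyhedra meet the same shards. By Proposition \ref{p:probe}, our cube is isomorphic to $J'\mapsto\Gamma(K_{J'},F)$.

The sets $K_{\{i\}}$, for $i\in J$, are open in $K=K_\emptyset$, and their intersections are the sets $K_{J'}$. Their union is again a polyhedron, namely
\[ K'=K\cap\Big\{\sum_{i\in J}y_i<\sum_{i\in J}a_i\Big\}. \]
By Mayer--Vietoris, $\mu_{a,J}(\Psi_\sigma F)$ is the fiber of $\Gamma(K,F)\to\Gamma(K',F)$.

Suppose that a shard $S_Z(\sigma',p)$ meets $K$ but not $K'$. By $(*)$, the points $p-tu$ lie in $K\setminus K'$ for all $t\gg0$. So $(p-tu)_i=a_i$ for all $i\in J$ and $t\gg0$. By \eqref{e:sep}, this forces $J\subset I_\tau$ and $p_i=a_i$ for $i\in J$. Moreover $p\leq a$ on $I_\tau$, and $\tau\in\Sigma$ because it is a face of $\sigma'$. So $(a,J)$ is essential, a contradiction. Thus $K$ and $K'$ meet the same shards, and Proposition \ref{p:probe} applies.

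(2) Let $a=q(x)$. By $(*)$, the polyhedra $x-\sigma^\vee\subset Z\cap U_{\sigma,a}$ meet the same shards. Proposition \ref{p:probe} and Lemma \ref{l:unit} give
\[ (\Psi_ZF)(a)\simeq\hocolim_{\sigma\in\Sigma^+}\Gamma(Z,F\otimes k_{x-\sigma^\vee})\simeq\Gamma(Z,F\otimes k_{\{x\}})=F_x. \]
Here the colimit is finite, so it commutes with $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:top}]
Let $F\in Sh_B$. The map $\Psi_BF\to q_*F$ gives a natural map $(q^*\Psi_BF)|_B\to F|_B$. It is an isomorphism on stalks by Lemma \ref{l:psi}(2).

Conversely, let $C\in\cN$ and $G=q^*C$. Then $G\in Sh_{\R^I}$ by Lemma \ref{l:local}. Consider the natural maps
\[ C\longrightarrow q_*G\longleftarrow\Psi_{\R^I}G\longrightarrow\Psi_B(G|_B). \]
A shard of $\R^I$ that meets $U_a$ contains the point $a$. So $(q_*G)(a)\simeq G_a=C(a)$ by Proposition \ref{p:probe}, and the first map is an isomorphism. The second is then an isomorphism by Lemma \ref{l:psi}(2) with $x=a$. By $(*)$, the polyhedra $B\cap U_{\sigma,a}\subset U_{\sigma,a}$ meet the same shards of $\R^I$, so the third map is an isomorphism too. Hence $\Psi_B$ is an inverse functor.
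\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first assertion is Proposition \ref{p:adm}. The functor of Proposition \ref{p:top} is $M$-equivariant, and $M'$-equivariant sheaves on $V$ are sheaves on $V/M'$. Combining this with Proposition \ref{p:alg}, we obtain, in both cases (I) and (II),
\begin{equation}\label{e:kappa}
\wb\kappa:IndCoh(\Pi)\congto\Shd(V/M',\wb\Lambda_\Pi),\qquad\wb\kappa(\cE)_x=\hom(A_{q(x)},\cE)\quad(x\in B).
\end{equation}
The category $Coh(\Pi)$ has a bounded $t$-structure, so it is idempotent complete. It is therefore identified with $Sh^w(V/M',\wb\Lambda_\Pi)$. In case (I) we have $A_{q(x)}=A_x$ by \eqref{e:coord}. This proves everything except (2).

For (2), take $M'=M$. By Proposition \ref{p:top}, all objects of $\Shd(V/M,\wb\Lambda_X)$ are constructible for one fixed triangulation of the compact set $B/M$. Those with perfect stalks are built in finitely many steps from constant sheaves on open stars, so they are compact. Thus $Sh^c\subset Sh^w\simeq Coh(X)$. The objects corepresenting the stalks are compact, and together they detect the zero object. So they split-generate $Coh(X)$. It follows that $\wb\kappa(\cE)$ lies in $Sh^c$ if and only if $\cE\in Coh(X)$ and $\hom(\cE',\cE)$ is perfect for all $\cE'\in Coh(X)$.

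Let $\mathbb D$ be Grothendieck duality. The last condition says that $\hom(\mathbb D\cE,\cE')$ is perfect for all $\cE'\in Coh(X)$. This holds if $\mathbb D\cE$ is a perfect complex, since $X$ is proper. The converse follows by taking for $\cE'$ the residue fields of closed points. On $Perf(X)$ we have $\omega_X\otimes(-)=\mathbb D((-)^\vee)$, so this functor is fully faithful with image $\mathbb D(Perf(X))$. This proves the quasi-equivalence in (2).

Finally let $\cL$ be an equivariant line bundle. By Serre duality and descent, naturally in $a$,
\[ \hom(A_a,\omega_X\otimes\cL)\simeq\Gamma(X,A_a\otimes\cL^{-1})^*\simeq\hocolim_{\sigma\in\Sigma}\Gamma(X_\sigma,A_a\otimes\cL^{-1})^*. \]
For $a=q(x)$, the part of weight $-m$ in $\Gamma(X_\sigma,A_a\otimes\cL^{-1})$ is $k$ if $x\in S(\sigma,\chi_\sigma+m)$, and zero otherwise. So the pullback of $\wb\kappa(\omega_X\otimes\cL)$ to $V$ is $\prod_{m\in M}m\cdot P(\chi)$, with $M$ permuting the factors. That is, $\wb\kappa(\omega_X\otimes\cL)\simeq\wb P(\chi)$.
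\end{proof}

\section{Invariant Subschemes and the Dimension of the Base}\label{s:rest}

\subsection{Proof of Theorem \ref{t:sub}}
We use \eqref{e:kappa} in case (II), with $M'=M$. An object of $qcoh(\Pi)$ is a pair $(\cE^0,\cE^1)$ of quasi-coherent sheaves on $X$, with compatible maps $\cE^1\to\cE^0$ and $\fa\otimes\cE^0\to\cE^1$. Those with $\cE^1=0$ form the category $qcoh(Y)$. The exact functor $r(\cE)=\cE^1$ has the exact, fully faithful left adjoint $l(\mathcal F)=(\mathcal F,\mathcal F)$. Both preserve coherence, so they extend to $IndCoh$. The cone of $lr\to\mathrm{id}$ projects onto the kernel of $r$ and preserves $Coh(\Pi)$. Hence the kernel of $r$ in $IndCoh(\Pi)$ is the Ind-completion of its kernel in $Coh(\Pi)$. We show that this kernel is $IndCoh(Y)$, and that $\wb\kappa$ carries it onto $\Shd(V/M,\wb\Lambda_Y)$.

\emph{Step 1: the kernel of $r$ is $IndCoh(Y)$.} Fix $\sigma\in\Sigma$ and an injective $k$-module $W$. For $e=0,1$, let $\mathcal J_e$ be the injective object of $qcoh(\Pi)$ that represents $\cE\mapsto\Hom_k(\Gamma(X_\sigma,\cE^e),W)$. It is a direct image from $X_\sigma$, and
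\begin{equation}\label{e:inj}
\Hom(A_a,\mathcal J_e)=\prod_{m\,:\ m^e\leq a\text{ on }I_\sigma}W .
\end{equation}
The maps $\cE^1\to\cE^0$ induce a map $\mathcal J_0\to\mathcal J_1$, which acts on \eqref{e:inj} as the projection onto a subset of the factors. Taking $a\in\Pi$, we see that it is surjective and that its kernel $\mathcal J$ satisfies $r(\mathcal J)=0$.

For $\cE\in qcoh(Y)$ we have $\Hom(\cE,\mathcal J_1)=0$. So $\Hom(\cE,\mathcal J)=\Hom_k(\Gamma(X_\sigma,\cE),W)$, and $\Ext^{>0}(\cE,\mathcal J)=0$ in $qcoh(\Pi)$. The first formula shows that $\mathcal J$ is injective in $qcoh(Y)$, and that every object of $qcoh(Y)$ has a right resolution by finite sums of such objects. The second then shows that $\Ext$ groups in $qcoh(Y)$ and in $qcoh(\Pi)$ agree. Thus $Coh(Y)\to Coh(\Pi)$ is fully faithful. By induction on amplitude, its image is the kernel of $r$.

\emph{Step 2: $\wb\kappa(IndCoh(Y))\subset\Shd(V/M,\wb\Lambda_Y)$.} The target is closed under shifts and colimits, so it suffices to treat a coherent sheaf $\cE$ on $Y$. By \eqref{e:inj} we have $\Ext^{>0}(A_a,\mathcal J)=0$. So $\wb\kappa(\cE)$ is computed by applying $\Hom(A_a,-)$ to a resolution as in Step 1. For $x\in B$, the module $\Hom(A_{q(x)},\mathcal J)$ is the product of copies of $W$ over the $m$ with $x\in D(\sigma,m)$. By tameness, the resulting sheaf is locally a finite sum of sheaves $W'_{D(\sigma,m)}$. Hence the pullback of $\wb\kappa(\cE)$ to $V$ is a bounded below complex whose terms have singular support in the closed set $\Lambda_Y$. Its own singular support then lies in $\Lambda_Y$.

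\emph{Step 3: the reverse inclusion.} Let $h$ be the affine function with $h(m^0)=1$ and $h(m^1)=0$. Then $h\geq0$ on $B$. The face $B^1=B\cap\{h=0\}$ is a copy of the set $B$ of case (I). Write $S_X(\sigma,m)\subset B^1$ for the shards of case (I). The map $m^e\mapsto m^1$ preserves the preorders and extends to an affine retraction $B\to B^1$. So it sends $S(\sigma,m^0)$ into $S_X(\sigma,m)$. Since $S_X(\sigma,m)\subset S(\sigma,m^1)\subset S(\sigma,m^0)$, we get
\begin{equation}\label{e:face}
S(\sigma,m^0)\cap B^1=S(\sigma,m^1)\cap B^1=S_X(\sigma,m).
\end{equation}
It follows that $L$ is admissible for $X$, and that $A_{q(x)}=l(A_x)$ for $x\in B^1$. So $\wb\kappa(\cE)_x=\hom(A_x,r\cE)$ for these $x$. By Theorem \ref{t:main}, if $\wb\kappa(\cE)$ vanishes on $B^1$, then $r\cE=0$.

It remains to show that every $F\in\Shd(V,\Lambda_Y)$ vanishes on $B^1$. Since $F$ is supported in $\{h\geq0\}$, we have $F_x=\Gamma_{\{h\geq0\}}(F)_x$ for $x\in B^1$. So it suffices to check that $(x,dh)\notin SS(k_{D(\sigma,m)})$. This is clear if $x\notin S(\sigma,m^0)$. Otherwise let $c^e$ be the tangent cone of $S(\sigma,m^e)$ at $x$. By \eqref{e:face}, the cones $c^0\supset c^1$ have the same face $c$ in $\{dh=0\}$. They therefore have the same largest linear subspace, and both dual cones agree with $c^\vee$ near $dh$.

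The fiber of the singular support of a conic sheaf at the vertex is the support of its Fourier--Sato transform \cite[Theorem 5.5.5]{KS}. The transform of $k_{c^e}$ has stalk $\Gamma_c(c^e\cap\{\xi\leq0\},k)$ at $\xi$. This vanishes unless $\xi$ is in the relative interior of $(c^e)^\vee$, and in that case $c^e\cap\{\xi\leq0\}$ is the largest linear subspace of $c^e$. So the transform of $k_{c^0}\to k_{c^1}$ is an isomorphism near $dh$, as required.

We have shown that $IndCoh(Y)\simeq\Shd(V/M,\wb\Lambda_Y)$, and the first assertion follows by taking compact objects. On $IndCoh(Y)$, the stalk at $x$ is corepresented by the cone of $lrA_{q(x)}\to A_{q(x)}$, which lies in $Coh(Y)$. The proof of the quasi-equivalence in Theorem \ref{t:main}(2) now applies without change, and gives the assertion about $Perf(Y)$. \qed

\begin{example}[A fat point]
Let $Y=\Spec k[z]/(z^r)\subset\mathbb A^1$. Then $L=M=\Z$ is admissible, and $B=\R\times[0,1]$ has coordinates $(x,h)$. For the ray $\sigma$, the set $D(\sigma,m)$ is the half-open triangle $\{m\leq x<m+rh\}$ in $B$. So $Coh(Y)$ is described by sheaves on an annulus with singular support along one immersed triangle, whose top edge winds $r$ times around the boundary.
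\end{example}

\subsection{Proof of Theorem \ref{t:sharp}}
The \emph{Rouquier dimension} of a triangulated category is the least $d$ such that some one object builds every object using at most $d$ cones, together with shifts, finite sums and summands. It cannot increase along an exact functor which is surjective on objects up to summands.

We first recall why $Sh^w(Z,\Lambda)$ has Rouquier dimension at most $\dim Z$; compare \cite{BC,FH,HHL}. All objects of $\Shd(Z,\Lambda)$ are constructible for a fixed triangulation and supported on a fixed finite subcomplex. So $\Shd(Z,\Lambda)$ is a full subcategory, closed under limits and colimits, of the derived category of representations of a finite poset of height at most $\dim Z$ \cite[\S4]{GPS}. The incidence algebra of this poset has global dimension at most $\dim Z$. Hence its perfect complexes have Rouquier dimension at most $\dim Z$. The left adjoint of the inclusion sends perfect complexes to compact objects. Every object of $\Shd(Z,\Lambda)$ is a filtered colimit of such images, so every compact object is a summand of one. This gives the upper bound.

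Now define numerical semigroups by $G_0=\N$ and $G_c=2G_{c-1}+\N(2^c+1)$. Thus
\[ G_c=\la 2^c,\ 2^c+1,\ 2^c+2,\ 2^c+4,\ \dots,\ 2^c+2^{c-1}\ra . \]
The number $2^c+1$ is odd and lies in $G_{c-1}$. Hence
\[ k[G_c]=k[2G_{c-1}][y]/(y^2-z^{2(2^c+1)}), \]
and by induction $k[G_c]$ is a complete intersection. The $c+1$ generators lie in $[2^c,2^{c+1})$, so they are minimal. The singular point therefore has embedding dimension $c+1$.

Complete $\Spec k[G_c]$ to a projective toric curve $C$ by adding one smooth point, and let $X=C\times\mathbb P^{n-1}$. The local ring $R$ of $X$ at a singular torus-fixed point is a complete intersection of codimension $c$. Bergh--Iyengar--Krause--Oppermann proved that $D^b(R)$ then has Rouquier dimension at least $c-1$ \cite[Theorem 1.1 and \S5]{BIKO}. The localization functor $Coh(X)\to D^b(R)$ is essentially surjective. So $Coh(X)$ has Rouquier dimension at least $c-1$, and $\dim Z\geq c-1$. \qed

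\end{document}
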